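\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}_{1|1}}
\newcommand{\A}{\mathcal A}
\newcommand{\rA}{\overline{\mathcal A}}
\newcommand{\rC}{\overline C}
\newcommand{\sI}{\mathsf I}
\newcommand{\sH}{\mathsf H}
\newcommand{\OKh}{\mathrm{OKh}}
\newcommand{\rOKh}{\overline{\mathrm{OKh}}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rCol}{\overline{\mathrm{Col}}}
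\newcommand{\SF}{\mathbf{SFoam}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Haf}{Haf}

\title{A derived extension of the $\gl$-action\\ on odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $\gl$-action of Ebert and Schelstraete to an action of a dg algebra on the odd Khovanov complex of any tangle. This action is defined over $\Z$ and needs no markings. For links it gives two new kinds of operations: an action of the group of Fox colourings, and an operator $E$ of homological degree $-2$ that is compatible with knot concordance. Fox colourings act faithfully on the reduced homology of every alternating knot, where the known dot action vanishes. The operator $E$ separates infinitely many knots that have the same odd Khovanov homology and the same $\gl$-action.
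\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A link homology becomes a finer invariant once its natural operations are taken into account. In even Khovanov homology a dot passes through a crossing up to sign and homotopy, and the homotopy is the reversed saddle. Batson and Seed \cite{BS} used these homotopies to deform the differential. Gorsky, Hogancamp and Mellit \cite{GHM} organized their triply graded analogues into the action of a dg algebra with generators of homological degrees $-1$ and $-2$. Sano \cite{Sa1,Sa2} carried this over to even Khovanov homology. He obtained an operator that commutes with concordances and obstructs sliceness.

\medbreak

Odd Khovanov homology \cite{ORS} was extended to tangles by Schelstraete and Vaz \cite{SV}, using a super-2-category $\SF$ of foams. In that setting, Ebert and Schelstraete \cite{ES} constructed an action of $\gl=\langle e,f,h_1,h_2\rangle$ that depends on markings of the diagram. The operator $e$ removes dots and $f$ adds them. For links, the dot operators go back to Manion \cite{Ma}. Migdail and Wehrli \cite{MW} showed that they make the reduced homology a module over $\Lambda H_1(\Sigma)$, where $\Sigma$ is the branched double cover, and that this structure is natural for cobordisms.

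These operators all preserve the homological degree. As a result, $H_1(\Sigma)$ acts by zero on the reduced homology of every thin link \cite{MW}. It also acts by zero on the reduced rational homology of every knot. The even construction of higher operators does not carry over as it stands: it adds up homotopies along a component, whereas an odd dot slides over a crossing but not under it.

\medbreak

In this article, we show that the $\gl$-action is the degree zero part of a much larger one. The role of the components is taken over by the linear system that defines Fox colourings.

\medbreak
\noindent\textsc{Summary:}
\begin{enumerate}
\item[(i)] A dg algebra $\A(D)$ acts on the odd Khovanov complex of any tangle diagram $D$, over $\Z$. The pair is a tangle invariant, and it contains the $\gl$-actions of all markings at once.
\item[(ii)] For links, $H^1(\Sigma;\kk)\cong H_2(\Sigma;\kk)$ acts in homological degree $-1$. If the determinant is non-zero, there is also an operator $E$ of degree $-2$.
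\item[(iii)] The new operations are strictly stronger than the old ones, already for thin knots.
\end{enumerate}

\subsection{Results}

Differentials raise the homological degree, which we simply call the \emph{degree}. The \emph{weight} is half the quantum degree, normalized so that a dot has weight $1$.

Let $C(D)$ be the complex of super foams of a tangle diagram $D$. The supercommutative dg algebra $\A(D)$ is given in Definition~\ref{def:A}. It has a generator $x_p$ of degree $0$ for each edge $p$, a generator $\chi_c$ of degree $-1$ for each crossing $c$, and one generator $\eta$ of degree $-2$. It also carries a derivation $e$. We call a diagram \emph{connected} if its projection is connected; every non-empty tangle has such a diagram.

\begin{bigtheorem}\label{thm:A}
Over $\Z$, the complex $C(D)$ is a dg module over $\A(D)$, compatibly with $e$. The pair $(\A(D),C(D))$ is an invariant of the tangle, in the following sense. Planar isotopies induce isomorphisms. If two connected diagrams $D$ and $D'$ differ by a Reidemeister move, there are $e$-equivariant maps
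\[
\A(D)\longleftarrow\A_0\longrightarrow\A(D'),
\qquad
C(D)\longleftarrow C_0\longrightarrow C(D').
\]
The first two are morphisms of dg algebras and quasi-isomorphisms with any coefficients. The last two are $\A_0$-linear homotopy equivalences, which together give the usual Reidemeister map.

Moreover, $H^0\A(D)$ is the exterior algebra of the colouring module. For every choice of markings, the operator $f$ of \cite{ES} is the action of an element of $\A(D)$ of degree $0$ and weight $1$.
\end{bigtheorem}

The proof needs no formula for the Reidemeister maps. It uses only that the local tangles have no endomorphisms of negative degree, up to homotopy. This principle goes back to Bar-Natan's simple tangles \cite{BN}, and Sano \cite{Sa2} uses it for the same purpose in the even case.

\medbreak

For links, the homology of $\A(D)$ in negative degrees gives new operations. We identify $H^1(\Sigma;\kk)$ with the group of $\kk$-valued Fox colourings modulo constant ones. All the operators below preserve the reduced homology $\rOKh\subset\OKh$.

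\begin{bigtheorem}\label{thm:B}
Let $L$ be a link with branched double cover $\Sigma$, and let $\kk$ be a commutative ring.
\begin{enumerate}
\item[(i)] Each $\gamma\in H^1(\Sigma;\kk)$ defines an operator $\xi_\gamma$ on $\OKh(L;\kk)$ of degree $-1$ and weight $1$, together with divided powers $\xi_\gamma^{(j)}$. The map $\gamma\mapsto\sum_j\xi^{(j)}_\gamma$ is a group action. These operators commute with the map of any movie over which the colouring extends.
\item[(ii)] Suppose $\det L\ne0$. There is an invariant operator $E$ of degree $-2$ and weight $2$, defined whenever $\det L$ is invertible in $\kk$. The operator $(\det L)E$ and its divided powers are defined and invariant over $\Z$.
\item[(iii)] Every knot concordance has a movie whose map commutes with $E$ over every $\Z_{(2)}$-algebra, for instance over $\Q$ and $\Z/2^j$.
\end{enumerate}
\end{bigtheorem}

The action of a torsion class of $H_1(\Sigma)$ on homology with finite coefficients is the commutator of some $\xi_\gamma$ with a Bockstein map (Remark~\ref{rem:bock}). This gives a general relation between $f$ and torsion, a connection first seen on pretzel links \cite{ES,MW}.

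Part (iii) is an odd counterpart of \cite[Theorem 1]{Sa2}. As in that paper, it leads to a slice obstruction.

\begin{corollary}\label{cor:slice}
If two knots are concordant, their reduced rational odd Khovanov homologies have a non-zero bigraded $\Q[E]$-summand in common. In particular, for a smoothly slice knot, $E$ has a Jordan block of size one in the bidegree of the unknot.
\end{corollary}

The figure-eight knot has no such block (Section~\ref{sec:alt}).

\medbreak

Finally, we compute the operations in two families. Let $K(p,q)$ be the Kanenobu knot with $p$ and $q$ half-twists, and put $K_n=K(n,-n)$. These knots have determinant $25$. By \cite{Wa,GW}, the $K_n$ all have the same even and odd Khovanov homology, and their knot Floer homology depends only on the parity of $n$. They are thin, so the actions of \cite{ES,MW} carry no further information.

\begin{bigtheorem}\label{thm:C}
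\leavevmode
\begin{enumerate}
\item[(i)] Let $L$ be a non-split alternating link with no Hopf link as a connected summand, for instance any alternating knot. For every $\kk$, the map $\gamma\mapsto\xi_\gamma$ embeds $H^1(\Sigma;\kk)$ in $\End\rOKh(L;\kk)$.
\item[(ii)] Each isomorphism class of bigraded $\Z[25E]$-modules occurs as $\rOKh(K_n;\Z)$ for only finitely many $n$.
\end{enumerate}
\end{bigtheorem}

We do not know how far part (i) extends, nor whether $\A(D)$ accounts for all natural operations.

\begin{question}
Do Fox colourings act faithfully on the odd Khovanov homology of every knot?
\end{question}

\subsection{Organization}

The algebra is constructed in Section~\ref{sec:alg}, and its action in Section~\ref{sec:local}, which proves Theorem~\ref{thm:A}. Section~\ref{sec:global} restricts to links and proves Theorem~\ref{thm:B} and Corollary~\ref{cor:slice}. Section~\ref{sec:comp} proves Theorem~\ref{thm:C}.

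\section{The dg algebra of a diagram}\label{sec:alg}

All objects carry a degree, a weight and a parity. Signs depend on the parity alone, differentials are odd, and brackets are supercommutators.

For a free abelian group $M$, the divided power algebra $\Gamma(M)$ is the subring of $\mathrm{Sym}(M\otimes\Q)$ generated by the elements $a^{(j)}=a^j/j!$ with $a\in M$. It contains the divided powers of each of its elements without constant term. For a complex $P=[P^{-1}\to P^0]$ of free abelian groups, put
\[
\Kos(P)=\Lambda(P^0)\otimes\Gamma(P^{-1}),\qquad d\,a^{(j)}=(da)\,a^{(j-1)},
\]
with $P^0$ odd and $P^{-1}$ even. This construction turns direct sums into tensor products, and
\begin{equation}\label{eq:kos}
\Kos[\Z\xrightarrow{1}\Z]\ \text{ is homotopy equivalent to }\ \Z .
\end{equation}

\subsection{Colouring lattices}

Let $D$ be a tangle diagram in a disc, with set of crossings $X(D)$. Consider the free abelian group on symbols $y_R$, one for each region $R$. For an edge $p$ between the regions $R$ and $R'$, put $x_p=y_R+y_{R'}$. Let $U(D)$ be the span of the $x_p$. Define $\epsilon\colon U(D)\to\Z$ by $\epsilon(x_p)=1$, and put $V(D)=\ker\epsilon$. Equivalently, $V(D)$ is spanned by the differences of regions of the same checkerboard colour.

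At each crossing $c$, number the four edges counterclockwise, so that $1$ and $3$ form the overstrand. Then $x_1+x_3=x_2+x_4$. These relations present $U(D)$, because the cycles of the graph dual to $D$ are generated by the squares around the crossings. In particular, if $D$ has no crossings then $U(D)$ is free on the components. Put
\[
r_c=x_1-x_3,\qquad s_c=x_2-x_1 .
\]
These two elements span all the differences of edges at $c$. The other possible numbering changes both signs.

The quotient $\Col(D)=U(D)/\langle r_c\rangle$ is the Fox colouring module, and $\rCol(D)=V(D)/\langle r_c\rangle$ is its reduced version. For a link, it is classical that $\rCol(D)\cong H_1(\Sigma;\Z)$; see for example \cite{MW}. We keep track of the whole presentation:
\[
P(D)=\Big[\bigoplus_{c\in X(D)}\Z\chi_c\longrightarrow V(D)\Big],\qquad d\chi_c=r_c .
\]

The endpoints of $D$ cut the boundary circle into arcs. Let $y_1,\dots,y_{2l}$ be their regions, in counterclockwise order, and put
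\[
\omega_D=\sum_{i\in\Z/2l}y_i\wedge y_{i+1}
=\sum_{j=1}^{l}(y_{2j-1}-y_{2j+1})\wedge(y_{2j}-y_2)\ \in\Lambda^2V(D).
\]
For a link, $\omega_D=0$.

\begin{lemma}\label{lem:area}
We have $\sum_c r_c\wedge s_c=\omega_D$. In particular, $\omega_D=0$ if $D$ has no crossings.
\end{lemma}

\begin{proof}
At a crossing, let $y_i$ be the region between the edges $i$ and $i+1$. Then $s_c=y_2-y_4$ and $r_c+s_c=y_1-y_3$. Hence
\[
r_c\wedge s_c=y_4\wedge y_1+y_1\wedge y_2+y_2\wedge y_3+y_3\wedge y_4,
\]
with one term for each half-edge at $c$. An edge joining two crossings contributes two opposite terms. An edge joining a crossing to the boundary contributes the corresponding term of $\omega_D$. An edge with both ends on the boundary accounts for two opposite terms of $\omega_D$.
\end{proof}

\subsection{Definition of the algebra}

Put $\Omega_D=\sum_c\chi_cs_c\in\Kos(P(D))$. Then $\Omega_D^2=0$, and $d\Omega_D=\omega_D$ by Lemma~\ref{lem:area}. So the differential in the next definition squares to zero.

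\begin{definition}\label{def:A}
Let $\eta$ be an even variable of degree $-2$ and weight $2$, and give $U(D)$ and the $\chi_c$ weight $1$. We set
\[
\rA(D)=\Kos(P(D))/(\omega_D)\otimes\Gamma(\eta),\qquad d\eta^{(j)}=\Omega_D\,\eta^{(j-1)},
\]
and $\A(D)=\Lambda U(D)\otimes_{\Lambda V(D)}\rA(D)$. The odd derivation $e$ of $\A(D)$ is $\epsilon$ on $U(D)$ and zero on $\rA(D)$.
\end{definition}

For any edge $p$ we have $\A(D)=\Lambda(x_p)\otimes\rA(D)$, with $e=\partial/\partial x_p$. Renumbering the edges at $c$ amounts to changing the sign of $\chi_c$. By Lemma~\ref{lem:area}, $H^0\A(D)=\Lambda\Col(D)$.

\subsection{Reidemeister moves}\label{sec:moves}

Let $D$ and $D'$ differ by a Reidemeister move in a disc $\Delta$, where they restrict to $T$ and $T'$. We assume that $T$ has at least as many crossings as $T'$. Then $T$ is connected, with $l$ strands and $l$ crossings for some $l\in\{1,2,3\}$. Exactly one region of $T$, the \emph{inner} one, misses $\partial\Delta$.

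Let $V_\Delta\subset V(T)$ and $V_0\subset V(D)$ be the subgroups of elements that do not involve the inner region. They also map to $V(T')$ and $V(D')$, respectively. Colouring modules are invariant under the move, so the maps from $V_\Delta$ to $\rCol(T)$ and to $\rCol(T')$ have the same kernel $J$. Let $P_\Delta=[\widehat J\to V_\Delta]$, where $\widehat J$ is a copy of $J$ in degree $-1$ and the differential is the inclusion.

The groups $V(T)$ and $\rCol(T)$ are free of ranks $2l-1$ and $l-1$. Hence the $l$ elements $r_c$ are independent, and $P_\Delta$ embeds canonically in $P(T)$. Each $r_c$ has coefficient $\pm1$ on the inner region. So for any crossing $c$ of $T$,
\begin{equation}\label{eq:split}
P(T)=P_\Delta\oplus[\Z\chi_c\to\Z r_c].
\end{equation}
For the third move, the same holds for $T'$. For the other two moves, $P(T')=V_\Delta/J$ is a quotient of $P_\Delta$. In all cases, \eqref{eq:kos} shows that the algebras $\Kos$ of $P_\Delta$, $P(T)$ and $P(T')$ have the same homology $\Lambda(V_\Delta/J)$, concentrated in degree $0$.

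The element $\omega_T$ lies in $\Lambda^2V_\Delta$ and is a boundary in $\Kos(P(T))$. We may therefore choose $\Omega_\Delta\in\Kos(P_\Delta)$ of weight $2$ with $d\Omega_\Delta=\omega_T$. The differences below are then cycles of degree $-1$, so we may write
\begin{equation}\label{eq:q}
\Omega_T-\Omega_\Delta=dq,\qquad \Omega_{T'}-\Omega_\Delta=dq',
\end{equation}
with $q\in\Kos(P(T))$ and $q'\in\Kos(P(T'))$ of degree $-2$ and weight $2$.

Let $X_{\rm out}$ be the set of crossings outside $\Delta$. Put
\[
P_0=\Big[\widehat J\oplus\bigoplus_{c\in X_{\rm out}}\Z\chi_c\to V_0\Big],
\qquad
\Omega_{\rm out}=\sum_{c\in X_{\rm out}}\chi_cs_c .
\]
We define a local and a global dg algebra:
\begin{align*}
B&=\Kos(P_\Delta)/(\omega_T)\otimes\Gamma(\eta),& d\eta&=\Omega_\Delta,\\
\rA_0&=\Kos(P_0)/(\omega_D)\otimes\Gamma(\eta),& d\eta&=\Omega_\Delta+\Omega_{\rm out}.
\end{align*}
By \eqref{eq:q}, the rule $\eta^{(j)}\mapsto(\eta-q)^{(j)}$ gives morphisms $B\to\rA(T)$ and $\rA_0\to\rA(D)$. Using $q'$ gives morphisms to $\rA(T')$ and $\rA(D')$. Finally, put $\A_0=\Lambda(x_p)\otimes\rA_0$ for an edge $p$ that crosses $\partial\Delta$.

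\begin{proposition}\label{prop:qi}
The map $\rA_0\to\rA(D)$ is a quasi-isomorphism with any coefficients. If $D'$ is connected, so is $\rA_0\to\rA(D')$.
\end{proposition}

\begin{proof}
The exponent of $\eta$ is bounded in each weight. Filtering by it, we may ignore $\eta$. By \eqref{eq:split} we have $P(D)=P_0\oplus[\Z\chi_c\to\Z r_c]$, and $\omega_D\in\Lambda^2V_0$. So \eqref{eq:kos} proves the first claim. It also proves the second claim for the third move. For the first move, $P_0=P(D')$.

For the second move, $\widehat J=\Z\xi$ with $d\xi=y_R-y_{R'}$. Here $R$ and $R'$ are the regions of $D$ that merge with the bigon in $D'$. The complex $P(D')$ is the quotient of $P_0$ by $\xi$ and $d\xi$. Since $D'$ is connected, $R\neq R'$, and one of them, say $R$, misses the boundary circle. Then $V_0=V'\oplus\Z\,d\xi$, where $V'$ consists of the elements not involving $R$, and $\omega_D\in\Lambda^2V'$. So \eqref{eq:kos} applies again.
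\end{proof}

The restriction to connected diagrams is harmless, by the following standard fact.

\begin{lemma}\label{lem:conn}
An isotopy between connected diagrams can be realized by moves through connected diagrams.
\end{lemma}

\begin{proof}
Start with any sequence of moves. For each move, push fingers over the diagram along arcs that avoid the disc of the move, so that the diagram is connected both before and after it. Between two consecutive moves, add the second system of fingers above the first, and then retract the first. At every moment one complete system is present, and its crossings keep the diagram connected.
\end{proof}

\section{A local action on odd Khovanov homology}\label{sec:local}

In this section we let $\A(D)$ act and prove Theorem~\ref{thm:A}.

\subsection{Review of super $\mathfrak{gl}_2$-foams}

We work in $\SF$ over $\Z$, with the conventions of \cite[\S2.2, \S3.2]{ES}. Its 1-morphisms are webs, and each web has an underlying flat tangle. Let $\sI$ be the identity web on two horizontal strands. Let $\sH$ be the web, made of a merge and a split, whose flat tangle is the other matching of the four endpoints $nw,ne,sw,se$. We use the following facts.

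\begin{enumerate}
\item[(F1)] Dots are odd, square to zero, and slide along the components of the flat tangle. The foam $\mathrm{zip}\colon\sI\to\sH$ is even, and $\mathrm{unzip}\colon\sH\to\sI$ is odd. Both have quantum degree $1$. Writing $x$ for a dot, we have \cite[\S3.4]{ES}
\[
\mathrm{unzip}\circ\mathrm{zip}=x_{sw}-x_{nw},\qquad
\mathrm{zip}\circ\mathrm{unzip}=x_{se}-x_{sw}.
\]
\item[(F2)] The group $\Hom(W,W')$ is free. Gluing the two flat tangles gives a set of circles, and a basis consists of one foam of lowest degree with dots on any subset of these circles \cite{SV,Sc}.
\item[(F3)] There is an odd derivation $e$ with $e^2=0$, which sends a dot to the identity and kills the other generating foams \cite[\S2.3]{ES}.
\end{enumerate}

We adjoin formal parity shifts $\Pi$, as in \cite{BE}. The super interchange law continues to hold. On $\Pi W$ the operator $x_p$ is minus the dot, and $e$ acquires a sign on foams with target $\Pi W$. Up to grading shifts, the two crossings have the complexes
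\[
C(\sigma)=[\sI\xrightarrow{\ \rm zip\ }\Pi\sH],\qquad
C(\sigma^{-1})=[\sH\xrightarrow{\ \rm unzip\ }\sI].
\]
Their overstrands join $nw$ to $se$ and $sw$ to $ne$, respectively. Both differentials are odd. The complex $C(D)$ is the horizontal composite of the complexes of the slices of $D$, with $d=\sum_cd_c$. We normalize it so that the oriented resolution lies in degree $0$. Forgetting $\Pi$, this is the complex of \cite{SV}, for one of the equivalent choices of signs on the cube.

\begin{enumerate}
\item[(F4)] Reidemeister moves induce local homotopy equivalences. Elementary planar isotopies, and changes of the web presenting a diagram, induce local $e$-equivariant isomorphisms of cubes \cite{SV}, \cite[\S3.3]{ES}.
\item[(F5)] For a link, $\Hom(\emptyset,C(D))$ is the complex of \cite{ORS}. At each resolution it is the exterior algebra on the circles. Up to sign, a saddle acts by identifying two variables (a merge) or by multiplying by the difference of the two new variables (a split). The subcomplex $\rC(D)=\ker e$ is the reduced complex, given at each resolution by the exterior algebra on the differences of circles \cite{SV}, \cite[\S4]{ES}.
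\end{enumerate}

For the variant $\SF'$, the first identity in (F1) changes sign. Everything below then holds with over- and understrands exchanged and the orientation of the plane reversed.

\subsection{Definition of the action}

Every resolution of $D$ induces a map from $U(D)$ to the free group on the components of that resolution. So $\Lambda U(D)$ acts on $C(D)$ by dots. By Lemma~\ref{lem:area}, $\omega_D$ acts as zero.

Let $\chi_c$ act by the saddle opposite to $d_c$, that is, by an unzip for $\sigma$ and by a zip for $\sigma^{-1}$. This operator is even, of degree $-1$ and weight $1$.

\begin{lemma}\label{lem:rel}
The operators $x_p$ and $\chi_c$ supercommute with each other. For a unique choice of the sign of $\chi_c$,
\[
[d,x_p]=0,\qquad [d,\chi_c]=r_c,\qquad \chi_c^2=0,\qquad \chi_cr_c=\chi_cs_c=0 .
\]
\end{lemma}

\begin{proof}
Operators in different slices supercommute by the interchange law, and any dot can be slid out of the slice of a given crossing. This gives the first claim, the identity $[d,x_p]=0$, and $[d,\chi_c]=d_c\chi_c-\chi_cd_c$.

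For $\sigma^{-1}$, (F1) shows that this commutator is $x_{sw}-x_{nw}$ on $\sI$ and $x_{sw}-x_{se}$ on $\sH$. Both equal $x_{sw}-x_{ne}$. For $\sigma$, it is $x_{nw}-x_{sw}$ on $\sI$ and $x_{sw}-x_{se}$ on $\Pi\sH$. Both equal $x_{nw}-x_{se}$. In each case we get $\pm r_c$.

The identity $\chi_c^2=0$ is clear. Finally, the four dots at $c$ commute with $\chi_c$. They agree in pairs on its source, and in the other pairs on its target. So all four have the same product with $\chi_c$.
\end{proof}

\begin{definition}\label{def:action}
The algebra $\A(D)$ acts on $C(D)$ through the operators above. The elements $\chi_c^{(j)}$ for $j\ge2$ and $\eta^{(j)}$ for $j\geq1$ act as zero.
\end{definition}

This respects the differentials, because $\chi_cr_c$ and $\Omega_D$ act as zero. It respects $e$ by (F3). Although $\eta$ acts as zero, it is not preserved by the maps of Section~\ref{sec:moves}. We will use it to single out the operator $E$.

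\begin{remark}\label{rem:gl}
In the complex of \cite{ES}, each split vertex carries a fixed twist. With these twists alone, $f$ kills every generating foam \cite[\S2.4]{ES}. Now place markings at points $p_i$, with $f$-parameters $\alpha_i$. By the definition of a twisted action, $f$ then acts on foams with target $C(D)$ by composition with
\[
z=\sum_i\alpha_ix_{p_i}\in U(D)\otimes\kk .
\]
We have $h_1+h_2=[e,f]=\epsilon(z)$, and $h_2-h_1$ is the quantum degree up to a constant. So Definition~\ref{def:action} contains the $\gl$-action of every marking. The two marking slides of \cite[Theorem A]{ES} change $z$ by multiples of $x_1-x_3$ and of $x_2+x_4-2x_3$. Both elements are equal to $d\chi_c$.
\end{remark}

\subsection{Topological invariance}

We keep the notation of Section~\ref{sec:moves}. The algebra $B$ acts on both $C(T)$ and $C(T')$. Its degree zero part $B^0=\Lambda V_\Delta/(\omega_T)$ acts by dots at the boundary, which supercommute with all foams. Let $\varphi\colon C(T)\to C(T')$ be the Reidemeister map. After a parity shift, we may assume that it is even.

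\begin{lemma}\label{lem:lift}
There is a bounded above complex of webs $N$ with an action of $B$, in which $B^0$ acts by dots at the boundary, and there are $B$-linear homotopy equivalences
\[
C(T)\longleftarrow N\longrightarrow C(T')
\]
that together give $\varphi$ up to homotopy. The differential of $N$, the action and the two maps are killed by $e$.
\end{lemma}

\begin{proof}
The complex $\mathcal H=\Hom(C(T),C(T'))$ is equivalent to $\End C(T')$. For the first two moves, $C(T')$ is an identity web. For the third, it is invertible under horizontal composition. In each case $\mathcal H$ is equivalent to the endomorphisms of an identity web. By (F2), its homology lies in degree $0$ and in non-negative weights.

Let $x$ be a dot at the boundary. The chain map $g\mapsto e(xg)=g-x\,e(g)$ projects $\mathcal H$ onto $\mathcal H^e=\ker e$. So $\mathcal H^e$ has no homology in negative degrees. The cycle $e(\varphi)$ has weight $-1$, so it is a boundary. Replacing $\varphi$ by the homotopic map $e(x\varphi)$, we may assume that $\varphi\in\mathcal H^e$.

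The complex $\mathcal H^e$ is a $B$-bimodule in which $B^0$ is supercentral. As a $B^0$-module, $B/B^0$ is free on generators of degree at most $-1$. Consider the normalized bar resolution
\[
Q=\bigoplus_{j\ge0}B\otimes\big((B/B^0)[1]\big)^{\otimes j}\otimes B\longrightarrow B,
\]
with tensor products over $B^0$. Over $B\otimes_{B^0}B^{\rm op}$, it is free on $1\otimes1$ and on generators of degree at most $-2$, finitely many in each degree.

We define a morphism of dg bimodules $\Phi\colon Q\to\mathcal H^e$ by descending induction on the degree of the generators. Start with $\Phi(1\otimes1)=\varphi$. For a generator $g$ of degree at most $-2$, the element $\Phi(dg)$ is already defined. It is a cycle of negative degree, so we may take $\Phi(g)$ to be a primitive of it.

Put $N=Q\otimes_BC(T)$. It is a sum of shifted copies of $C(T)$, and its differential and $B$-action are built from those of $C(T)$. The morphism $\Phi$ gives a $B$-linear map $N\to C(T')$, and $Q\to B$ gives a $B$-linear map $N\to C(T)$. The standard contraction of the bar resolution is right $B$-linear. Hence the second map is a homotopy equivalence, with inverse the inclusion of $(1\otimes1)\otimes C(T)$. The composite of this inclusion with the first map is $\varphi$. So the first map is a homotopy equivalence too.
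\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $C_0$ be the complex obtained by inserting $N$ in place of $C(T)$ in $C(D)$. Let $\Gamma(\widehat J)$ and $\Gamma(\eta)$ act on it through $N$. Let $x_p$, $V_0$ and the $\chi_c$ with $c\in X_{\rm out}$ act outside $\Delta$, as in Definition~\ref{def:action}. The two sets of operators supercommute, and the two actions of $V_\Delta$ agree. Since $\omega_D$ and $\Omega_{\rm out}$ act as zero, this is a dg action of $\A_0$.

Applied to $C(T)$ and $C(T')$, the same construction gives the actions pulled back from $\A(D)$ and $\A(D')$. So Lemma~\ref{lem:lift} gives the required $\A_0$-linear homotopy equivalences. This step does not use connectedness. The statement about the algebras is Proposition~\ref{prop:qi}.

Next, consider one of the isomorphisms of cubes in (F4). It is supported on a subtangle whose resolutions have no closed components. All dots there slide to the boundary, so the isomorphism intertwines them. Along each edge of the cube, the foams of quantum degree $1$ in the reverse direction form an infinite cyclic group, by (F2). Composition with $d_c$ is injective on this group, by (F1) and (F2). So $\chi_c$ is determined by the equation $[d_c,\chi_c]=r_c$, and it is intertwined as well.

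By Lemma~\ref{lem:conn}, these moves relate any two connected diagrams of a tangle. The last assertions of the theorem were shown after Definition~\ref{def:A} and in Remark~\ref{rem:gl}.
\end{proof}

\section{Global operations on odd Khovanov homology}\label{sec:global}

In this section $D$ is a link diagram. By Theorem~\ref{thm:A}, the algebra $H(\rA(D)\otimes\kk)$ acts on $\OKh(L;\kk)$ and on $\rOKh(L;\kk)$. We exhibit classes in it and prove Theorem~\ref{thm:B}. The unreduced complex is $\Lambda(x_p)\otimes\rC(D)$.

\subsection{Fox colourings}

A \emph{colouring} is a homomorphism $\gamma\colon V(D)\to\kk$ that kills every $r_c$. Colourings thus form the group $\Hom(H_1(\Sigma),\kk)=H^1(\Sigma;\kk)$. Contraction with $\gamma$ is an odd derivation $\iota_\gamma$ of $\Kos(P(D))\otimes\kk$, and it anticommutes with $d$. We define the cycle
\[
\xi_\gamma=\iota_\gamma\Omega_D=\sum_c\gamma(s_c)\,\chi_c .
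\]
The coefficient $\gamma(s_c)$ is the difference between the colours of an understrand and of the overstrand at $c$.

\begin{lemma}\label{lem:PD}
If $D$ is connected, then $\gamma\mapsto\xi_\gamma$ is an isomorphism from $H^1(\Sigma;\kk)$ to $H^{-1}(P(D)\otimes\kk)$.
\end{lemma}

\begin{proof}
Let $D$ have $n$ crossings. It has $n+2$ regions, so $V=V(D)$ has rank $n$. Consider
\[
0\to V^*\to\Z^n\oplus\Z^n\to V\to0,
\]
with the maps $\gamma\mapsto(\gamma(s_c),-\gamma(r_c))_c$ and $(a_c,b_c)_c\mapsto\sum_c(a_cr_c+b_cs_c)$. Their composite is zero by Lemma~\ref{lem:area}. The second map is onto because $D$ is connected. The first is its transpose up to a change of basis, so it is split injective. Counting ranks, the sequence is split exact, and it stays exact over $\kk$. So $\sum a_cr_c=0$ if and only if $(a_c,0)_c$ is the image of some $\gamma$, and that $\gamma$ is unique.
\end{proof}

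\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
The divided powers $\xi_\gamma^{(j)}$ are cycles. Their sum acts as $\prod_c(1+\gamma(s_c)\chi_c)$. This is a group action because $\chi_c^2=0$.

A colouring of a movie is a family of colourings of its frames that agree outside the disc of each move. The map of a birth, a death or a saddle commutes with each $\chi_c$, and such a move does not change the coefficients $\gamma(s_c)$.

For a Reidemeister move, the two colourings restrict to the same functional $\gamma$ on $V_0$. We have $\iota_\gamma dq=-d\iota_\gamma q=0$, and likewise for $q'$. By \eqref{eq:q}, the cycle $\iota_\gamma(\Omega_\Delta+\Omega_{\rm out})$ of $\A_0\otimes\kk$ therefore maps to $\xi_\gamma$ on both sides. The same holds for its divided powers. So the $\A_0$-linear equivalences intertwine these operators.
\end{proof}

\begin{remark}\label{rem:bock}
Let $z\in V(D)$ represent a class of $H_1(\Sigma)$ killed by $n$, with $D$ connected. Write $nz=d\xi$ with $\xi\in P^{-1}(D)$. By Lemma~\ref{lem:PD}, $\xi\equiv\xi_\gamma$ modulo $n$ for some $\Z/n$-colouring $\gamma$. If an integral chain $v$ satisfies $dv=nv'$, then $d(\xi v)=n(zv+\xi v')$. Hence, on $\OKh(L;\Z/n)$,
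\[
z=\beta\,\xi_\gamma-\xi_\gamma\,\beta,
\]
where $\beta$ is the Bockstein map.
\end{remark}

\subsection{The operator $E$}\label{sec:E}

Let $D$ be connected, with $\delta=\det L\ne0$. The $r_c$ then form a basis of $V(D)[1/\delta]$. Write
\begin{equation}\label{eq:lambda}
s_c=\sum_{c'}\lambda_{cc'}\,r_{c'} .
\end{equation}
The matrix $\delta\lambda$ is integral, and Lemma~\ref{lem:area} says that $\lambda$ is symmetric. Order the crossings arbitrarily and put
\[
E=\sum_{c<c'}\lambda_{cc'}\chi_c\chi_{c'}+\sum_c\lambda_{cc}\chi_c^{(2)}-\eta .
\]
By symmetry of $\lambda$, we have $dE=\sum_c\chi_cs_c-\Omega_D=0$. On the odd Khovanov complex, this cycle acts as the chain map
\begin{equation}\label{eq:E}
E=\sum_{c<c'}\lambda_{cc'}\,\chi_c\chi_{c'} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Killing $P(D)$ defines an augmentation $\rA(D)\to\Gamma(\eta)$ for every link diagram. The same is true for $\rA_0$, and the maps of Section~\ref{sec:moves} preserve these augmentations.

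Suppose $\delta$ is invertible in $\kk$. Using $E$ as a generator in place of $\eta$, we get $\rA(D)\otimes\kk=\Kos(P(D))\otimes\Gamma(E)\otimes\kk$. By \eqref{eq:kos},
\begin{equation}\label{eq:HA}
H(\rA(D)\otimes\kk)=\Gamma(E)\otimes\kk ,
\end{equation}
and the augmentation is a quasi-isomorphism. So $E^{(j)}$ is the unique class with augmentation $(-\eta)^{(j)}$. It is therefore preserved by the quasi-isomorphisms of Theorem~\ref{thm:A}, and its action is an invariant.

The cycle $(\delta E)^{(j)}$ is integral. In degree $-2j$ and weight $2j$ there are no boundaries, so the integral homology there embeds in the rational homology. Hence this class is preserved over $\Z$.
\end{proof}

\subsection{Concordances}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Reordering critical points writes any concordance as a ribbon concordance followed by the reverse of one, with a knot in between. We treat a ribbon concordance. For a reversed one, exchange left and right modules in what follows.

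By Lemma~\ref{lem:conn}, there is a movie from a knot diagram $D_0$ to a knot diagram $D_1$ that consists of:
\begin{enumerate}
\item[(1)] $m$ births;
\item[(2)] $m$ second Reidemeister moves that make the diagram connected, followed by moves through connected diagrams, ending at a diagram $D$;
\item[(3)] $m$ saddles in disjoint discs, which join the $m+1$ components of $D$.
\end{enumerate}
We work over a $\Z_{(2)}$-algebra $\kk$, and write $C(\cdot)$ for the complexes of $\kk$-modules in (F5).

To each stage $D_*$ of the movie we attach a dg bimodule $M$ over $\rA(D_*)$ and $\rA(D_0)$, a class $1\in H^0(M)$, and two morphisms in the derived category of bimodules,
\begin{equation}\label{eq:M}
\Gamma(\eta)\longleftarrow M\longrightarrow\Hom(C(D_0),C(D_*)).
\end{equation}
They send $1$ to $1$ and to the map of the movie so far, respectively. Both algebras act on $\Gamma(\eta)$ through their augmentations.

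\emph{Step (1).} After the births, take $M=\rA(D_*)=\rA(D_0)\otimes\Lambda(z_1,\dots,z_m)$. The maps are the augmentation and $a\mapsto a\circ(\text{births})$. Knot determinants are odd, so \eqref{eq:HA} gives
\[
H(M)=\Gamma(E)\otimes\Lambda(z_1,\dots,z_m).
\]
The group $\rCol(D_*)\otimes\kk$ is free on the $z_i$, and it acts on $H(M)$ by multiplication.

\emph{Step (2).} At each Reidemeister move, restrict \eqref{eq:M} to $\rA_0$ and compose with the $\rA_0$-linear equivalences constructed in the proof of Theorem~\ref{thm:A}. By Proposition~\ref{prop:qi}, the map from $\rA_0$ to the algebra of the new diagram is a quasi-isomorphism. Derived extension of scalars along it gives \eqref{eq:M} for the new diagram. The description of $H(M)$ does not change.

\emph{Step (3).} Let $w_j\in V(D)$ be the difference of the two edges at the $j$th saddle. Modulo $2$, the colouring module is free on the components of the link. As the saddles join all the components, the $w_j$ form a basis of $\rCol(D)\otimes\Z/2$. They therefore form a basis of $\rCol(D)\otimes\Z_{(2)}\cong\Z_{(2)}^m$, and hence of $\rCol(D)\otimes\kk$. In particular they are independent in $V(D)$. Each of them is a difference of two regions, so they are part of a basis of $V(D)$.

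Put $\mathcal S=\rA(D)/(w_1,\dots,w_m)$. It is also a quotient of $\rA(D_1)$, since on either side it identifies the four edges at each saddle. The saddle map kills the $w_j$ and supercommutes with dots and with the $\chi_c$. So it induces an $\rA(D_1)$-linear map $\mathcal S\otimes_{\rA(D)}C(D)\to C(D_1)$. Thus
\[
M'=\mathcal S\otimes^{\mathbf L}_{\rA(D)}M
\]
fits into \eqref{eq:M} for $D_1$.

By \eqref{eq:kos}, $\mathcal S$ has the semi-free resolution $\rA(D)\otimes\Gamma(t_1,\dots,t_m)$, with $dt_j=w_j$. Hence $M'\simeq M\otimes\Gamma(t_1,\dots,t_m)$. Filter this complex by the degree in the $t_j$; the filtration is finite in each weight. The first page is the tensor product of $\Gamma(E)$ with the algebra $\Kos$ of the isomorphism $t_j\mapsto[w_j]$. It follows that $a\mapsto1\cdot a$ is a quasi-isomorphism $\rA(D_0)\to M'$.

By \eqref{eq:HA}, the map $M'\to\Gamma(\eta)$ is then a quasi-isomorphism too. It sends both $E\cdot1$ and $1\cdot E$ to $-\eta$, so these two classes are equal. Their images under the other map of \eqref{eq:M} are $E\circ F$ and $F\circ E$, where $F$ is the map of the movie.
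\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Choose movies as above for a concordance from $K$ to $K'$ and for its reverse. After straightening an arc on the concordance, we may assume that they fix a base point $p$. Their maps supercommute with $e$ and $x_p$. So their composite restricts to an endomorphism $G$ of $\rC(K)$, which is defined over $\Z$ and preserves the bigrading.

We claim that the Lefschetz number of $G$ is odd. Modulo $2$, the local Reidemeister equivalences are unique up to homotopy, by the first paragraph of the proof of Lemma~\ref{lem:lift}. So $G$ reduces to the usual map on the reduced Khovanov complex. That map is the specialization at $h=0$ of an endomorphism of the reduced Bar-Natan complex over $\mathbb F_2[h]$ \cite{BN}. The trace of this endomorphism has quantum degree zero, so it can be computed at $h=1$ instead. There the homology is one-dimensional, and a concordance induces an isomorphism \cite{Tu,Ra}. This proves the claim.

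Hence $G$ is not nilpotent on $\rOKh(K;\Q)$. It is $\Q[E]$-linear and factors through $\rOKh(K';\Q)$. By Fitting's lemma, the image of a high power of $G$ is a non-zero summand of both modules.
\end{proof}

\section{Alternating links and Kanenobu knots}\label{sec:comp}

In this section we prove Theorem~\ref{thm:C}. All complexes are reduced.

\subsection{Alternating links}\label{sec:alt}

Let $D$ be a connected reduced alternating diagram. For $i=0,1$, let $G_i$ be the graph whose vertices are the circles of the all-$i$ resolution and whose edges are the crossings. These are the two Tait graphs. They are dual to each other and have no loops.

At each resolution we have the element $1$ and a generator $\mathrm{top}$ of the highest exterior power. A merge fixes $1$ and kills $\mathrm{top}$, up to sign. A split sends $\mathrm{top}$ to $\pm\mathrm{top}$, and the elements of its image have no constant term.

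\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Suppose that $\xi_\gamma$ acts as zero on homology, and let $c$ be a crossing.

Assume first that $c$ has no parallel edge in $G_0$. Consider the resolution in which only $c$ is $1$-resolved. All outgoing maps are merges, so $\mathrm{top}$ is a cycle there. Its image under $\xi_\gamma$ is $\pm\gamma(s_c)\,\mathrm{top}$. This lies in the lowest degree, where there are no boundaries. Hence $\gamma(s_c)=0$.

Assume next that $c$ has no parallel edge in $G_1$. Consider the resolution in which only $c$ is $0$-resolved. All incoming maps are splits, so boundaries have no constant term there. The element $1$ of the all-$1$ resolution is a cycle, and its image under $\xi_\gamma$ has constant term $\pm\gamma(s_c)$ there. Again $\gamma(s_c)=0$.

In the remaining case, $c$ lies in a cycle $\{c,c'\}$ and in a cut $\{c,c''\}$ of $G_0$. A cycle meets a cut in an even number of edges, so $c'=c''$. Then $\{c,c'\}$ is a block of $G_0$ and gives a Hopf summand, which we have excluded.

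So $\gamma$ kills every $s_c$ and every $r_c$. These span $V(D)$, so $\gamma=0$.
\end{proof}

The same description shows that the homology in the highest degree is $\Z\cdot1$, and that in the lowest degree it is $\Z\cdot\mathrm{top}$. Orient the edges of $G_0$. Let $\tau$ be the matrix of the orthogonal projection of $\Q^{X(D)}$ onto the cut space of $G_0$, known as the transfer current matrix. Its \emph{hafnian} $\Haf\tau$ is the sum, over all partitions of the edges into pairs $\{c,c'\}$, of the products $\prod\tau_{cc'}$.

\begin{proposition}\label{prop:haf}
Suppose $D$ has $2j$ crossings. Then $E^{(j)}$ maps the generator of highest degree to $\pm\Haf\tau$ times the generator of lowest degree.
\end{proposition}

\begin{proof}
Recall that $s_c=y_2-y_4$ and $r_c+s_c=y_1-y_3$. Since $D$ is alternating, these are the boundaries of the edge $c$ in $G_0$ and of the dual edge in $G_1$, for suitable dual orientations. Separating the two colours in \eqref{eq:lambda} gives
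\[
\sum_{c'}\lambda_{cc'}(r_{c'}+s_{c'})=0,\qquad -\sum_{c'}\lambda_{cc'}s_{c'}=s_c .
\]
So the $c$th row of $-\lambda$ is a cycle of $G_1$, that is, an element of the cut space of $G_0$. It also differs from the edge $c$ by a cycle of $G_0$. Thus $\lambda=-\tau$, and \eqref{eq:E} gives $E^{(j)}=\pm\Haf\tau\cdot\prod_c\chi_c$.

Apply $\prod_c\chi_c$ to $1$, starting with the crossings of a spanning tree of $G_1$. These act by merges and leave the element $\pm1$ on a single circle. The other crossings form a spanning tree of $G_0$, so they all act by splits. The result is $\pm\mathrm{top}$.
\end{proof}

\paragraph{The figure-eight knot.} The graph consists of two edges $1,2$ from $u$ to $v$ and a path $3,4$ from $u$ to $v$. We have $\tau_{12}=2/5$ and $\tau_{34}=-2/5$, and the other off-diagonal entries are $1/5$. So $\Haf\tau=-2/25$. The homology has rank one in each degree from $-2$ to $2$. The class of degree $0$ therefore lies in a Jordan block of size three.

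For a connected sum, $\tau$ is block diagonal. Hence
\begin{equation}\label{eq:c0}
|\Haf\tau|=2500/25^4\qquad\text{for }4_1\#4_1 .
\end{equation}

\paragraph{The knot $8_9$.} This is the two-bridge knot with fraction $25/7$. Its graph has vertices $o,v_1,\dots,v_4$ and edges of four types:
\begin{itemize}
\item type 1: three edges $v_1\to o$;
\item type 2: one edge $v_2\to v_1$;
\item type 3: one edge $v_2\to o$;
\item type 4: the three edges of the path $v_2\to v_3\to v_4\to o$.
\end{itemize}
The entries of $\tau$ are the pairings of the boundaries of edges under the inverse of the reduced Laplacian,
\[
\begin{pmatrix}4&-1&0&0\\-1&3&-1&0\\0&-1&2&-1\\0&0&-1&2\end{pmatrix}^{-1}
=\frac1{25}\begin{pmatrix}7&3&2&1\\3&12&8&4\\2&8&22&11\\1&4&11&18\end{pmatrix}.
\]
For distinct edges of types $i$ and $j$, the entry $t_{ij}$ of $25\tau$ is
\[
t_{11}=7,\quad t_{12}=-4,\quad t_{13}=3,\quad t_{14}=1,\quad t_{23}=9,\quad t_{24}=3,\quad t_{34}=4,\quad t_{44}=-7 .
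\]
Let $g_{ab}$ be the hafnian of $25\tau$ on $a$ edges of type 1 and $b$ edges of type 4. Then $g_{33}=-435$, $g_{22}=-47$, $g_{13}=-21$ and $g_{31}=21$. Expanding along the edges of types 2 and 3,
\begin{align*}
\Haf(25\tau)&=t_{23}g_{33}+6t_{12}t_{13}g_{13}+6t_{24}t_{34}g_{31}+9(t_{12}t_{34}+t_{13}t_{24})g_{22}\\
&=-3915+1512+1512+2961 .
\end{align*}
Hence
\begin{equation}\label{eq:c1}
|\Haf\tau|=2070/25^4\qquad\text{for }8_9 .
\end{equation}
Since $23$ divides $2070$, the operator $E^4$ already distinguishes $8_9$ from $4_1\#4_1$ over $\mathbb F_{23}$.

\subsection{Twisting}

To pass from these two knots to an infinite family, we show that inserting $m$ half-twists preserves $E$ modulo $m$.

Let $D$ be a knot diagram containing $\sI$ in a disc $\Delta$. Suppose that replacing $\sI$ by $\sigma^m$ gives a knot diagram $D'$, where $m\geq2$. Let $\delta$ and $\delta'$ be the two determinants, and let $E$ and $E'$ be the two operators. Let $\pi\colon\rC(D')\to\rC(D)$ be the projection onto the resolutions in which all the new crossings are resolved as $\sI$.

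\begin{lemma}\label{lem:cong}
The integral chain map $2\delta\delta'(\pi E'-E\pi)$ is null-homotopic modulo $m$.
\end{lemma}

\begin{proof}
We denote the new crossings by $i,j,l\in\{1,\dots,m\}$, from left to right, and the old ones by $c,c'$. At each new crossing, number the edges starting from $nw$. Then all the $s_i$ are equal to one element $s$, the difference of the regions below and above the twist. Both $s$ and $\sum_ir_i$ lie in the group $V_\Delta$ spanned by differences of edges crossing $\partial\Delta$.

The rows of $\lambda'$ indexed by new crossings are all equal. By symmetry, $\lambda'_{ic}=\lambda'_{ci}=\mu_c$ and $\lambda'_{ij}=\nu$ do not depend on $i$ and $j$. Put $\xi=\sum_i\chi_i$ and $\zeta=\sum_c\mu_c\chi_c$. Then
\[
E'=\sum_{c<c'}\lambda'_{cc'}\chi_c\chi_{c'}+\zeta\xi+\nu\,\xi^{(2)},
\qquad
d(\delta'\zeta)=\delta's-\delta'\nu\sum_ir_i\in V_\Delta .
\]
We treat the three terms of $E'$ in turn.

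Resolving the new crossings as $\sI$ gives a map $V(D')\to V(D)$ with $r_i\mapsto-s$. So $s_c=\sum_{c'}\lambda'_{cc'}r_{c'}-m\mu_cs$ in $V(D)\otimes\Q$. Now $\delta'\mu_c$ is an integer, and $\delta s$ is an integral combination of the $r_{c'}$. Therefore $\delta\delta'(\lambda'_{cc'}-\lambda_{cc'})\in m\Z$. So, modulo $m$, the first term cancels $E\pi$ after multiplication by $\delta\delta'$.

For the other terms, first take $m=2$. Let $g\colon\sH\sH\to\sI$ be the foam that caps off the circle and then unzips. By the zigzag relations of $\SF$, we have $[d,g]=\pm\pi\chi_1\pm\pi\chi_2$. This is a cycle, while $[d,\pi\chi_1]=[d,\pi\chi_2]=-s\pi$ is non-zero in the local complex. So the two signs are opposite. The four boundary dots agree in pairs on the source of $g$ and in the other pairs on its target, so $V_\Delta$ kills $g$.

For general $m$, apply $\pm g$ at the crossings $i,i+1$ and $\pi$ at the others. This gives maps $g_i$, killed by $V_\Delta$ and by $e$, with
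\[
[d,g_i]=\pi(\chi_i-\chi_{i+1}).
\]
Hence $\pi\xi=m\pi\chi_1+[d,g']$ for an integral combination $g'$ of the $g_i$. Since $d(\delta'\zeta)$ kills $g'$, we get $\delta'\pi\zeta\xi\equiv[d,\delta'\zeta g']$ modulo $m$.

Finally, for $l\ne i,i+1$, the operator $r_l$ vanishes on the local resolution that supports $g_i$. So
\[
[d,g_i\chi_l]=\pi(\chi_i-\chi_{i+1})\chi_l .
\]
It follows that all the maps $\pi\chi_i\chi_j$ with $i<j$ are homotopic. Thus $2\delta'\nu\,\pi\xi^{(2)}$ is homotopic to $\delta'\nu\,m(m-1)\,\pi\chi_1\chi_2$, which is zero modulo $m$.
\end{proof}

\subsection{Kanenobu knots}

We use the following facts from \cite{Wa} and \cite[\S3]{GW}.
\begin{itemize}
\item The knot $K(p,q)$ has determinant $25$. It has two twist regions, which we may take to be $\sigma^p$ and $\sigma^q$. Replacing either of them by $\sH$ gives the two-component unlink.
\item The integral odd Khovanov homology of $K(p,q)$ depends only on $p+q$.
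\item We have $K_0=4_1\#4_1$ and $K_{\pm1}=8_9$.
\end{itemize}
In particular, $\rOKh(K_n;\Z)$ is infinite cyclic in degrees $4$ and $-4$. The operator $(25E)^{(4)}$ maps a generator of the first group to $\pm a_n$ times a generator of the second, for some integer $a_n\ge0$. This integer is an invariant of the graded $\Z[25E]$-module. By Proposition~\ref{prop:haf}, \eqref{eq:c0} and \eqref{eq:c1},
\[
a_0=2500,\qquad a_1=2070 .
\]

\begin{lemma}\label{lem:an}
Put $\kappa=24\cdot50^4$. If $m=|n-n'|\ge6$, there are divisors $u,u'$ of $25$ such that
\[
\kappa\,u\,a_n\equiv\pm\kappa\,u'a_{n'}\pmod m .
\]
\end{lemma}

\begin{proof}
Say $n>n'$. The knot $K'=K(n,-n')$ is obtained from each of $K_n$ and $K_{n'}$ by inserting $\sigma^m$. In either case, let $D$ and $D'$ be the diagrams before and after the insertion. Let $D_{\sH}$ be the unlink diagram obtained by inserting $\sH$ instead.

The diagram $D_{\sH}$ has two components, so an orientation of $D$ or of $D'$ induces one of $D_{\sH}$. In particular, the oriented resolution of each new crossing is $\sH$, and these crossings are negative. The number of negative crossings of $D_{\sH}$ does not depend on its orientation, since its linking number is zero. So in both cases $\pi$ raises the degree by $m$. We shift $\rC(D')$ so that $\pi$ preserves degrees.

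By \cite[Lemma 5.1]{ES}, $C(\sigma^m)$ is homotopy equivalent to
\[
\sI\xrightarrow{\ \rm zip\ }\sH\xrightarrow{\ \pm w\ }\sH\xrightarrow{\ \pm w\ }\cdots\xrightarrow{\ \pm w\ }\sH,
\qquad w=x_{sw}-x_{se},
\]
with $m$ shifted copies of $\sH$. The equivalence is $e$-equivariant. It holds over $\Z$, since \cite{ES} inverts $2$ only to define $h_1$ and $h_2$ separately. Under it, $\pi$ becomes the projection onto $\sI$, up to sign. Indeed, by (F2), each of the two maps generates the group of homotopy classes of maps to $\sI$ of degree and weight zero.

So $\pi$ fits into a long exact sequence whose third term is the homology of
\[
\rC(D_{\sH})\xrightarrow{\ \pm w\ }\cdots\xrightarrow{\ \pm w\ }\rC(D_{\sH}).
\]
The $j$th copy has homology $\Lambda(z)$, concentrated in degree $j$, where $z$ generates $\rCol(D_{\sH})\cong\Z$. By Theorem~\ref{thm:A}, $w$ acts on this homology as its class $bz$ in $\rCol(D_{\sH})$. The group $\Z/b=\rCol(D_{\sH})/\langle w\rangle$ is obtained by identifying all four edges at $\partial\Delta$. It is therefore a quotient of $\rCol(D)$, and $b$ divides $25$. Thus the third term vanishes in degrees at most $0$, and it is $\Z/b$ in each degree from $2$ to $m-1$.

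Consequently, $\pi$ is an isomorphism on integral homology in degree $-4$. In degree $4$ it has finite kernel, and its cokernel is killed by $25$.

Let $v$ generate the degree $4$ homology of $K'$ modulo torsion. The two maps $\pi$ send $v$ to $u$ and $u'$ times a generator, where $u$ and $u'$ divide $25$. Write $(1250E)^4v$ as $t$ times a generator. We have $(1250E)^4=\kappa\,(25E)^{(4)}$ and $1250=2\delta\delta'$. So Lemma~\ref{lem:cong} gives $t\equiv\pm\kappa ua_n$ and $t\equiv\pm\kappa u'a_{n'}$ modulo $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Suppose that $a_n=a$ for infinitely many $n$. Apply Lemma~\ref{lem:an} to such an $n$, first with $n'=0$ and then with $n'=1$. Both sides of each congruence are bounded independently of $n$. So for large $|n|$ both congruences are equalities. Then $a/2500$ and $a/2070$ are both integral powers of $5$. This is impossible, since $23$ divides $2070$ but not $2500$.

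Hence $a_n\to\infty$ as $|n|\to\infty$, and the theorem follows.
\end{proof}

\end{document}
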